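\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{q}{Question}
\newtheorem{p}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exam}{Example}

\DeclareMathOperator{\per}{per}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathcal{C}}
\newcommand\F{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\xx{\mathbf{x}}
\newcommand\TT{\mathbf{T}}
\newcommand\prof[1]{\langle #1\rangle}

\title{Root cones and the complexity of counting chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that counting the chambers of polynomiality of the Kostant partition function of a directed graph is \#P-hard, even for series-parallel graphs in which every vertex is a source or a sink. This settles, with the graph as input, a problem recorded by Gutekunst, M\'esz\'aros, and Petersen. The proof uses the Euler characteristic to turn chamber counts into counts of tilings by arithmetic progressions. We also show that the logarithm of the number of chambers is NP-hard to approximate within any constant factor. Finally, under the exponential time hypothesis, counting the threshold functions on a subset of the $n$-cube, or the chambers of a subarrangement of the rank $n$ resonance arrangement, has complexity $2^{\Theta(n^2)}$.
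\end{abstract}

\maketitle

\section{Introduction}

We ask for the computational cost of counting three kinds of objects:
\begin{enumerate}
\item the Kostant chambers of a directed graph,
\item the threshold functions on a set of vertices of the cube, and
\item the chambers cut out by a set of resonance hyperplanes.
\end{enumerate}

Gutekunst, M\'esz\'aros, and Petersen \cite{GMP} studied the three sequences that arise from the complete graph, the whole cube, and the whole resonance arrangement. They looked for data structures that would help to enumerate them, exactly or asymptotically. Our results limit what any general method of this kind can achieve.

\subsection{Kostant chambers}

Let $G$ be a connected directed graph on $[n]$ that is \emph{acyclic}, meaning that it has no directed cycle. Its \emph{Kostant partition function} counts the ways to write a vector as a nonnegative integer combination of the roots $e_i-e_j$ with $(i,j)\in E(G)$. This function is piecewise polynomial \cite{Sturmfels,DS}. The pieces are the maximal cones in the common refinement of the root cones of the spanning trees of $G$. We call them the \emph{Kostant chambers} of $G$ and write $K(G)$ for their number.

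For the complete graph on $[n+1]$, directed from smaller to larger vertices, this number is denoted $K_n$. Kirillov \cite{Kirillov} asked for its value, and De Loera and Sturmfels \cite{DS} computed it for $n\leq 6$. They also treated complete bipartite graphs, where the partition function counts contingency tables. Bounds for other vector partition functions are discussed by Trandafir \cite{Trandafir}. The problem of proving that the enumeration of Kostant chambers is \#P-hard is recorded in \cite[Section 1.1]{GMP}, with a reference to \cite{DRS}.

The closest hardness results we know are Linial's for regions of hyperplane arrangements \cite{Linial} and Eppstein's for triangulations of polygons with holes \cite{Eppstein}. In an arrangement one may choose the hyperplanes one at a time. In a graph every minimal cut contributes a wall, wanted or not, and the wall fills only part of its hyperplane. These are the two difficulties we have to overcome.

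\subsection{Threshold functions}

A \emph{threshold function} on a set $X\subseteq\{0,1\}^n$ is the sign of an affine function that does not vanish on $X$. Let $T(X)$ be the number of these, and let $T_n=T(\{0,1\}^n)$. Zuev \cite{Zuev} proved that $\log_2T_n\sim n^2$, and Xie \cite{Xie} has recently shown that $T_n\sim 2\binom{2^n-1}{n}$. Exact values have been reported for $n\leq 11$ \cite{Eleven}.

\subsection{Maximal unbalanced families}

For a family $\cS$ of nonempty subsets of $[n]$, let $R(\cS)$ be the number of chambers cut out of $\R^n$ by the hyperplanes $\sum_{i\in S}x_i=0$ with $S\in\cS$. Taking all nonempty subsets gives the \emph{resonance arrangement}, whose $R_n$ chambers correspond to maximal unbalanced families \cite{Billera}. It is shown in \cite{GMP} that $\log_2R_n\sim n^2$, and here too the reported values stop at $n=11$ \cite{TenEleven}. K\"uhne \cite{Kuhne} proved that every rational arrangement is a minor of some resonance arrangement.

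\subsection{Results and questions}

As in \cite{GMP}, a directed graph is \emph{alternating} if each vertex is a source or a sink. It is \emph{series-parallel} if its underlying graph does not have the complete graph on four vertices as a minor. All reductions are polynomial-time Turing reductions unless we say otherwise. Our main result is the following.

\begin{thm}\label{thm:main}
Computing $K(G)$ is \#P-hard, even for alternating series-parallel graphs. For every connected acyclic graph, $K(G)$ can be computed in polynomial time with a \#P oracle.
\end{thm}

For an alternating graph, $K(G)$ counts the maximal indexable collections of alternating trees, in the sense of \cite{GMP}, when only trees inside $G$ are allowed. It also counts the domains of polynomiality for contingency tables with a prescribed pattern of zeros. Chambers correspond to regular triangulations of a Gale transform \cite[Section 2]{DS}, so Theorem \ref{thm:main} also shows that counting the regular triangulations of a unimodular vector configuration is \#P-hard.

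\begin{remark}[The choice of input]\label{rem:input}
The problem in \cite{GMP} is phrased for the sequence $K_n$. With $n$ in unary, this sequence has circuits of polynomial size, since each value can be stored in $O(n^2)$ bits. It therefore cannot be \#P-hard unless the polynomial hierarchy collapses \cite{KL}. This is why we take the graph as the input. We prove no lower bound for the individual sequences $K_n$, $T_n$, and $R_n$.
\end{remark}

The estimates in \cite{GMP} concern the logarithm of the number of chambers. For general graphs, even the order of magnitude of the logarithm is hard to find.

\begin{thm}\label{thm:approx}
For every constant $c>1$, it is NP-hard to approximate $\log_2K(G)$ within a factor of $c$.
\end{thm}

For the other two problems we determine the order of the exponent. The input is an explicit list, of size $2^{O(n)}$. Recall that under the \emph{exponential time hypothesis} \cite{IP}, satisfiability of 3-CNF formulas with $v$ variables cannot be decided in time $2^{o(v)}$.

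\begin{thm}\label{thm:eth}
Both $T(X)$ and $R(\cS)$ can be computed in time $2^{O(n^2)}$ by listing chambers. Under the exponential time hypothesis, neither can be computed in time $2^{o(n^2)}$.
\end{thm}

Valiant's class $\#\mathrm{P}_1$ of counting problems with unary input \cite{Valiant} gives a way to pose what Remark \ref{rem:input} leaves open.

\begin{p}
Is any of the sequences $K_n$, $T_n$, $R_n$ hard for $\#\mathrm{P}_1$?
\end{p}

Here is the idea behind Theorem \ref{thm:main}. In a graph with two terminals and lower bounds on its arcs, there are finitely many flow values at which a cut between the terminals can be tight. Series composition takes unions of these finite sets, and parallel composition takes sumsets. Interpolation isolates the part of a chamber count in which the sumsets are as small as possible, and this forces the sets to be arithmetic progressions. We can then count tilings of an interval by progressions, and these tilings encode a permanent.

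\subsection{Organization of the paper}

Section \ref{sec:data} introduces weighted chamber counts and networks. Section \ref{sec:traces} attaches to each network a function on finite sets and develops the algebra of these functions. We prove Theorem \ref{thm:main} in Section \ref{sec:permanent} and Theorem \ref{thm:approx} in Section \ref{sec:approx}. Section \ref{sec:threshold} turns to threshold functions and resonance chambers and proves Theorem \ref{thm:eth}.

\section{Data structures for root cones}\label{sec:data}

In this section $G$ is a connected acyclic graph on $[n]$ with arc set $E$. We allow parallel arcs, which do not affect $K(G)$.

\subsection{Chambers as sets of trees}

For $f\in\R^E$ let $\partial f=\sum_{(i,j)\in E}f(i,j)(e_i-e_j)$, a point of $V_\emptyset=\{\xx\in\R^n:\sum x_i=0\}$. The \emph{flow polytope} and the \emph{root cone} are
\[
\F(G;\xx)=\{f\geq0:\partial f=\xx\},\qquad \C(G)=\{\partial f:f\geq 0\}.
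\]

\begin{defn}[Chambers]
A point $\xx\in\C(G)$ is \textbf{generic} if the support of every $f\in\F(G;\xx)$ is a connected spanning subgraph. The \textbf{chambers} of $G$ are the connected components of the set of generic points.
\end{defn}

Let $\TT(\xx)$ be the set of spanning trees $T$ with $\xx\in\C(T)$. The following standard fact reconciles the definition with the description in the introduction.

\begin{lem}\label{lem:trees}
The chamber of a generic point $\xx$ is the intersection of the interiors of the cones $\C(T)$ with $T\in\TT(\xx)$. Two generic points $\xx,\xx'$ share a chamber if and only if $\TT(\xx)=\TT(\xx')$.
\end{lem}

\begin{proof}
The trees in $\TT(\xx)$ are the supports of the vertices of $\F(G;\xx)$. If $\xx'$ is interior to all their cones, each of them supports a vertex of $\F(G;\xx')$ with the same normal cone. These normal cones already form a complete fan, so $\F(G;\xx')$ has no other vertices. Hence $\xx'$ is generic and $\TT(\xx')=\TT(\xx)$. The generic points are thus partitioned into the open convex sets described.
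\end{proof}

A \emph{bond} is a cut with both sides connected. A point of $\C(G)$ that is not generic satisfies $\sum_{i\in S}x_i=0$ for a side $S$ of some bond. So each chamber contains a region of the arrangement of these hyperplanes, and if $G$ has $\beta$ bonds then
\begin{equation}\label{eq:bonds}
1\leq K(G)\leq(\beta+1)^{n-1}\leq 2^{n^2}.
\end{equation}

\subsection{Weights and the Euler characteristic}

\begin{defn}[Weighted chamber count]
Give each arc $e$ an integer weight $w_e$. An arc \textbf{can vanish} on the chamber of $\xx$ if some tree in $\TT(\xx)$ omits it. The weight of a chamber is the product of the weights of the arcs that can vanish on it, and $K(G;w)$ is the sum of the weights of all chambers.
\end{defn}

Let $\chi$ be the Euler characteristic of semialgebraic sets that is additive on disjoint unions and equals $(-1)^d$ on an open $d$-cell. A function $\phi$ is \emph{constructible} if it takes finitely many values, each on a semialgebraic set, and then $\int\phi\,d\chi=\sum_c c\,\chi(\phi^{-1}(c))$. This integral satisfies Fubini's theorem: it may be computed by first integrating over the fibers of any semialgebraic map \cite{Viro,Schapira}. Counting regions by Euler characteristics is classical; see \cite{Zaslavsky}.

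It helps to have one coordinate for each arc. For $y\in\R^E$, the map $f\mapsto f-y$ identifies the circulations $\{f\geq y:\partial f=0\}$ with $\F(G;-\partial y)$. Call $e$ \emph{tight} for $f$ if $f_e=y_e$. The other arcs, together with all the vertices, form the \emph{slack graph} of $f$. We call $y$ generic if $-\partial y$ is, that is, if circulations $f\geq y$ exist and all have connected slack graphs. In that case let $\omega(y)$ be the product of the weights of the arcs that are tight for some such $f$. Otherwise let $\omega(y)=0$. By Lemma \ref{lem:trees} each chamber pulls back to an open cell, so
\begin{equation}\label{eq:euler}
K(G;w)=(-1)^{|E|}\int_{\R^E}\omega(y)\,d\chi .
\end{equation}
We think of each coordinate as carrying one of the factors $-1$. A coordinate that runs over an open interval without affecting the integrand then contributes $+1$, and a coordinate whose value is prescribed contributes $-1$.

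\begin{lem}\label{lem:subdivide}
If $w_e=k\geq1$, then replacing $e$ by a directed path of $k$ arcs of weight $1$ does not change $K(G;w)$.
\end{lem}

\begin{proof}
A circulation is constant along the path, so only the largest of the $k$ lower bounds constrains it. Call this maximum $y_e$, and integrate over the fiber above a point $y\in\R^E$. If $y$ is not generic, no point of the fiber is. If $y$ is generic and $e$ is never tight, the whole fiber is generic. It projects bijectively to $\R^{k-1}$ along $(1,\ldots,1)$, so it contributes $1$. If $y$ is generic and $e$ can be tight, a point of the fiber is generic exactly when the maximum is attained once, since two tight arcs would cut off the vertices between them. These points form $k$ open cells of dimension $k-1$, and they contribute $k$.
\end{proof}

\begin{exam}
Two parallel arcs have one chamber, on which both can vanish. Hence a cycle with $a\geq1$ arcs in one direction and $b\geq1$ in the other has $ab$ chambers. For the triangle we recover $K_2=2$.
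\end{exam}

\subsection{Alternating graphs}

We now remove the weights by working modulo many primes, a device familiar from Brightwell and Winkler \cite{BW}.

\begin{prop}\label{prop:weights}
For series-parallel $G$ and integer weights written in binary, $K(G;w)$ can be computed in polynomial time with an oracle for $K$ on alternating series-parallel graphs.
\end{prop}

\begin{proof}
By \eqref{eq:bonds}, $K(G;w)$ has polynomially many bits. It therefore suffices to find it modulo each odd prime $p$ up to a polynomial bound. Replace each weight by a congruent even number in $[2,2p]$ and apply Lemma \ref{lem:subdivide}. We get a bipartite graph $G_1$ with $K(G_1)\equiv K(G;w)\pmod p$.

Color $G_1$ properly in white and black. Replace each arc going from black to white by two paths of length $2p-1$, colored properly, with all their arcs going from white to black. The result $G_2$ is alternating and series-parallel. We claim that $K(G_2)\equiv K(G_1)$.

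Each new path has $p-1$ arcs in the direction of the old arc and $p$ arcs against it. Reordering these arcs changes neither the circulations nor the bonds, so it does not change \eqref{eq:euler}. By Lemma \ref{lem:subdivide}, modulo $p$ we may replace the path by one arc of weight $-1$ in the old direction, followed by one arc of weight $0$ against it. Let $G_3$ be obtained by contracting the arcs of weight $0$, so that $G_3$ is $G_1$ with some arcs doubled.

Before the contraction, a point $y$ contributes only if its polytope of circulations is nonempty and no arc of weight $0$ is ever tight. By convexity the polytope then equals that of $G_3$. For fixed lower bounds on $G_3$, this happens exactly when the bound on each arc of weight $0$ lies in an open ray. So contraction preserves the weighted count. Finally, both copies of a doubled arc can vanish on every chamber of $G_3$, and their weights multiply to $1$. The weighted count of $G_3$ is thus $K(G_1)$.
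\end{proof}

From now on graphs carry weights, equal to $1$ unless specified, and we drop $w$ from the notation $K(G;w)$.

\subsection{Networks and breakpoints}

\begin{defn}[Networks]
A \textbf{network} is a weighted connected acyclic graph with two distinct terminals $s$ and $t$. Given $y\in\R^E$, a \textbf{current of value} $\tau$ is a vector $f\geq y$ with $\partial f=\tau(e_s-e_t)$. It is \textbf{degenerate} if its slack graph has a component containing neither terminal. We record three pieces of data.
\begin{itemize}
\item $I(y)$ is the closed interval, possibly empty, of values of currents.
\item $B(y)$, the set of \textbf{breakpoints}, consists of the values of currents whose slack graph separates $s$ from $t$.
\item For an interval $J$, $\omega(y;J)$ is $0$ if some current with value in $J$ is degenerate. Otherwise it is the product of the weights of the arcs that are tight for some current with value in $J$.
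\end{itemize}
\end{defn}

We often suppress $y$. The set $B$ is finite, since each breakpoint is a signed sum of $y$ over a cut. It contains the finite endpoints of $I$, since a slack path from $s$ to $t$ lets us move the value in both directions.

We write $N_1N_2$ for series composition and $N_1\parallel N_2$ for parallel composition, with series composition binding more tightly. A current in $N_1N_2$ is a pair of currents with equal values. It is degenerate if one of the two is, or if both separate their terminals. A current in $N_1\parallel N_2$ is any pair of currents, and it is degenerate if one of the two is. This gives the following rules.

\begin{obs}\label{obs:rules}
For $N_1N_2$ we have $I=I_1\cap I_2$ and $B=(B_1\cup B_2)\cap I$, and for $J\subseteq I$,
\[
\omega(J)=\begin{cases}\omega_1(J)\,\omega_2(J)&\mbox{if }B_1\cap B_2\cap J=\emptyset,\\0&\mbox{otherwise.}\end{cases}
\]
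For $N_1\parallel N_2$ we have
\[
I=I_1+I_2,\qquad B=B_1+B_2,\qquad \omega(J)=\omega_1(J-I_2)\,\omega_2(J-I_1),
\]
where sums and differences of sets are taken elementwise.
\end{obs}

Let $\rho_w$ be a single arc of weight $w$ from $s$ to $t$, and $\lambda_w$ a single arc of weight $w$ from $t$ to $s$. Write $\rho=\rho_1$ and $\lambda=\lambda_1$. Each has one breakpoint $a=\pm y$, which we call its \emph{position}, with $I=[a,\infty)$ for $\rho_w$ and $I=(-\infty,a]$ for $\lambda_w$. Figure \ref{fig:small} shows two networks that we use throughout.

\begin{figure}[ht]
\[
\begin{array}{c@{\hspace{2cm}}c}
\begin{tikzpicture}[>=stealth,baseline=0]
\node[circle,draw,inner sep=2,label=left:$s$] (s) at (0,0) {};
\node[circle,fill,inner sep=2] (v) at (1,.8) {};
\node[circle,draw,inner sep=2,label=right:$t$] (t) at (2,0) {};
\draw[->] (s)--(v);
\draw[->] (t)--(v);
\end{tikzpicture}
&
\begin{tikzpicture}[>=stealth,baseline=0]
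\node[circle,draw,inner sep=2,label=left:$s$] (s) at (0,0) {};
\node[circle,fill,inner sep=2] (v) at (1,.8) {};
\node[circle,draw,inner sep=2,label=right:$t$] (t) at (2,0) {};
\draw[->] (s)--(v);
\draw[->] (t)--(v);
\draw[->] (s)--node[below]{$-1$}(t);
\end{tikzpicture}
\\
\rho\lambda & \Delta=\rho\lambda\parallel\rho_{-1}
\end{array}
\]
\caption{Two networks with breakpoints $a<b$. The interval of values is $[a,b]$ on the left and $[a,\infty)$ on the right.}\label{fig:small}
\end{figure}

A network $Q$ is \emph{bounded} if it has no directed path between its terminals in either direction. Then $I$ is a bounded interval, namely the convex hull of $B$. Identifying the terminals of a bounded network gives an acyclic graph $Q^\circ$. We will form a parallel composition only when one part is bounded, or when neither part has a directed path from $t$ to $s$, so no directed cycle is ever created.

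\section{The algebra of networks}\label{sec:traces}

In this section we build networks that detect arithmetic progressions, and we show how to combine and evaluate them using chamber counts.

\subsection{Traces and profiles}

We identify $k$-element subsets of $\R$ with increasing $k$-tuples, so that functions of finite sets can be integrated. All such functions below are constructible and vanish on large sets.

\begin{defn}[Trace and profile]
The \textbf{trace} of a network $N$ is the function of a finite set $A\subset(0,1)$ given by
\[
[N](A)=(-1)^{|E|}\int_{\{y\,:\,[0,1]\subseteq I(y),\ B(y)\cap[0,1]=A\}}\omega(y;[0,1])\,d\chi .
\]
The \textbf{profile} of a bounded network $Q$ is the function of a finite set $A\subset\R$ given by $\prof{Q}(\emptyset)=0$ and, for $A\neq\emptyset$,
\[
\prof{Q}(A)=(-1)^{|E|}\int_{\{y\,:\,B(y)=A\}}\omega(y;\R)\,d\chi .
\]
\end{defn}

The currents of $Q$ are the circulations of $Q^\circ$, so \eqref{eq:euler} gives
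\begin{equation}\label{eq:total}
\int\prof{Q}\,d\chi=K(Q^\circ).
\end{equation}

Fix $\pi\in\R^E$ with $\partial\pi=e_s-e_t$. For $\alpha>0$, the substitution $y\mapsto\alpha y+\gamma\pi$ moves all values by $\tau\mapsto\alpha\tau+\gamma$. Hence profiles are invariant under increasing affine maps, and in the definition of the trace we may replace $[0,1]$ by any $[a,b]$ with $a<b$ if we rescale $A$. Also, the position of a single arc attached in parallel can be absorbed into such a substitution. That coordinate contributes $+1$, and we always set it to $0$. Thus $N\parallel\rho$ has the same breakpoints as $N$, its interval is $I_N+[0,\infty)$, and
\[
\omega_{N\parallel\rho}([a,b])=\omega_N((-\infty,b]).
\]
The statement for $N\parallel\lambda$ is the mirror image.

We extend all operations linearly to formal rational combinations of networks. Two such combinations are
\[
\rho^*=\rho_1-\rho_0,\qquad\lambda^*=\lambda_1-\lambda_0 .
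\]
A starred arc acts as an arc of weight $1$, except that we keep only those $y$ for which it is tight for one of the currents under consideration.

Functions of finite sets form a commutative $\Q$-algebra under the product
\[
(FF')(A)=\sum_{A=A_1\sqcup A_2}F(A_1)F'(A_2).
\]
The unit $1$ is the indicator of the empty set. Let $\varepsilon$ be the indicator of the one-element sets, so that $\varepsilon^j$ is $j!$ times the indicator of the $j$-element sets.

\begin{lem}\label{lem:basic}
Let $N,N'$ be networks and let $Q$ be a bounded network.
\begin{enumerate}
\item $[NN']=[N][N']$.
\item The profile $\prof{\rho^*N\lambda^*}$ vanishes on sets with fewer than two elements, and its value at $\{0,1\}\cup A$ is $[N](A)$ for $A\subset(0,1)$.
\item $[Q\parallel\rho_w]=c+w\,([Q\parallel\rho]-c)$, where $c=K(Q^\circ)$.
\item $\prof{Q\parallel\rho\lambda}(A)=-\sum\prof{Q}(B)$, summed over the pairs $(B,a)$ with $a>0$ and $B\cup(B+a)=A$.
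\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the series rule of Observation \ref{obs:rules}.

In (2), the stars force the positions $a,b$ of the two new arcs to lie in $I$, so $I=[a,b]\subseteq I_N$. The series rule gives weight zero unless $a\neq b$ and $a,b\notin B_N$. Prescribing $a=0$ and $b=1$ leaves the integral that defines $[N]$, with two extra factors $-1$.

In (3), suppose $[0,1]\subseteq I_Q+[0,\infty)$. The new arc is tight for a current with value in $[0,1]$ unless $\max I_Q<0$. So $w$ multiplies every contribution except those with $\max I_Q<0$. These contribute only at $A=\emptyset$, and their total is the integral of $\prof{Q}$ over the sets with negative maximum. This equals $c$ by \eqref{eq:total} and translation invariance, because an open ray and a line have the same Euler characteristic.

In (4), $\prof{\rho\lambda}$ is the indicator of the sets $\{b,b+a\}$ with $a>0$. By the parallel rule we integrate $\prof{Q}(B')$ over the triples $(B',b,a)$ with $B'+\{b,b+a\}=A$. Put $B=B'+b$. There are finitely many pairs $(B,a)$, and for each one $b$ runs over $\R$, with $\chi(\R)=-1$.
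\end{proof}

\begin{exam}\label{ex:delta}
Take $Q=\rho\lambda$, with breakpoints $a<b$, so that $c=1$. The trace of $Q\parallel\rho$ requires $a<0$. The cases $b<0$ and $b>1$ each contribute $1$ at the empty set, and a prescribed $b\in(0,1)$ contributes $-1$ at $\{b\}$. So $[Q\parallel\rho]=2-\varepsilon$, and Lemma \ref{lem:basic}(3) gives $[\Delta]=\varepsilon$.
\end{exam}

The \emph{width} of a network built from single arcs by our two compositions is $1$ for an arc, additive in series, and multiplicative in parallel. It bounds the number of breakpoints.

\begin{defn}[Gadgets]
A \textbf{gadget} is an explicitly listed rational combination of networks built from single arcs by series and parallel composition, each with width at most twice its number of arcs.
\end{defn}

Gadgets are closed under series composition, under changing weights, and under attaching a single arc in parallel. In the rest of Section \ref{sec:traces} and in Section \ref{sec:permanent}, \emph{efficiently} means in polynomial time with an oracle for the weighted chamber counts of series-parallel graphs. We use interpolation repeatedly, as in \cite{Valiant}: each coefficient of a polynomial of degree at most $D$ is a rational combination of its values at any $D+1$ distinct integers, and the combination can be found in polynomial time.

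\subsection{Evaluating a trace}

Say that a function has \emph{order at least} $n$ if it vanishes on sets with fewer than $n$ elements. The only additive combinatorics we need is the following.

\begin{obs}\label{obs:ap}
If $B\subset\R$ is finite and nonempty and $a>0$, then $|B\cup(B+a)|\geq|B|+1$. Equality holds exactly when $B$ is an arithmetic progression with difference $a$.
\end{obs}

Indeed, each maximal progression with difference $a$ in $B$ contributes one new element.

\begin{prop}\label{prop:evaluate}
Given $n$ in unary and a gadget $N$ whose trace has order at least $n$, we can efficiently compute the value of $[N]$ at $\{\frac1{n+1},\ldots,\frac n{n+1}\}$.
\end{prop}

\begin{proof}
Let $Q=\rho^*N\lambda^*\parallel\rho\lambda$, and let $\kappa_r$ be the integral of $\prof{Q}$ over the $r$-element sets. By Lemma \ref{lem:basic}(2), $\prof{\rho^*N\lambda^*}$ has order at least $n+2$, and it takes the desired value on every progression of $n+2$ terms. By Lemma \ref{lem:basic}(4) and Observation \ref{obs:ap}, on sets of size $n+3$ the profile $\prof{Q}$ is minus this value at progressions and zero elsewhere. These progressions form an open $2$-cell, so the desired value is $-\kappa_{n+3}$.

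To find $\kappa_{n+3}$, consider for $j\geq0$ the combination of bounded networks
\[
Q_j=\bigl((Q\parallel\lambda)-Q\bigr)\,\rho^*\Delta^j .
\]
Fix a term of $Q$ and lower bounds on it, with $r$ breakpoints and interval $[q_0,q_1]$. Let $a$ be the position of $\rho^*$. The interval of $\Delta$ is empty or unbounded above, so the star forces the interval of the whole network to be $[a,q_1]$. For $a\geq q_0$, the networks $Q\parallel\lambda$ and $Q$ have the same breakpoints and the same $\omega$ on $[a,q_1]$, and they cancel. For $a<q_0$ only the first contributes, with weight $\omega_Q(\R)$.

In that case Example \ref{ex:delta} shows that $\Delta^j$ contributes the integral of $\varepsilon^j$ over the subsets of $(a,q_1)\setminus B_Q$. This set is a union of $r$ open intervals, so its $j$-element subsets form $\binom{r+j-1}{j}$ open $j$-cells. The coordinate $a$ contributes $+1$. Therefore
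\[
K(Q_j^\circ)=(-1)^j\sum_r\kappa_r\,r(r+1)\cdots(r+j-1).
\]
We have $\kappa_r=0$ when $r$ exceeds the largest width $D$ of a term of $Q$, and $D$ is at most linear in the size of $N$. The equations for $j=0,\ldots,D$ are equivalent to a Vandermonde system, so they determine all the $\kappa_r$.
\end{proof}

\subsection{Patterns and markers}

\begin{defn}[Patterns]
A \textbf{pattern} is a function of finite subsets of $\R$ that is invariant under increasing affine maps. A gadget \textbf{realizes} a pattern $F$ if its trace agrees with $F$ on the subsets of $(0,1)$. We define
\[
LF(A)=F(A\setminus\{\min A\}),\qquad UF(A)=F(A\setminus\{\max A\}),
\]
with $LF(\emptyset)=UF(\emptyset)=0$. We say that $L$ adds a \textbf{lower marker} and $U$ an \textbf{upper marker}.
\end{defn}

The operators $L$ and $U$ commute. Sorting decompositions of a set by the part that contains the minimum gives
\begin{equation}\label{eq:leibniz}
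(LF_1)\cdots(LF_k)=L\Bigl(\sum_iF_i\prod_{j\neq i}LF_j\Bigr),
\end{equation}
and the same identity holds for $U$. Our basic patterns are
\[
P_k(A)=\bigl|\{(B,a):|B|=k-1,\ a>0,\ B\cup(B+a)=A\}\bigr|.
\]
By Observation \ref{obs:ap}, $P_k$ has order at least $k$, and on $k$-element sets it is the indicator of the arithmetic progressions.

\begin{lem}\label{lem:progression}
For $k\geq4$, each of $P_k$, $LP_k$, and $UP_k$ is realized by a gadget with at most $64$ terms, which can be written down in time polynomial in $k$.
\end{lem}

We postpone the proof to Section \ref{sec:deferred}. Adding both markers at once produces gadgets of a special form. Call a network a \emph{switch} if it is $Q\parallel\rho$ with $Q$ bounded. By Lemma \ref{lem:basic}(3), changing one weight moves the trace of a switch linearly toward a constant.

\begin{lem}\label{lem:markers}
If $F$ is a pattern and $N$ realizes $F+LF$, then the combination of switches $-(\rho^*N\lambda^*\parallel\rho)$ realizes $LUF$.
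\end{lem}

\begin{proof}
Put $Z=LUF$. By Lemma \ref{lem:basic}(2), $\prof{\rho^*N\lambda^*}=Z+LZ$. The trace of $\rho^*N\lambda^*\parallel\rho$ involves the currents of $\rho^*N\lambda^*$ with value at most $1$. The star on $\lambda$ forces these to be all of its currents. So the trace at $A$ is the integral of $Z+LZ$ over the sets $B$ with
\[
\min B<0,\qquad\max B<1,\qquad B\cap[0,1]=A.
\]
In the term $LZ$, the lower marker runs over an open ray. Integrating it out leaves the integral of $-Z$ over all $B$ satisfying the last two conditions. Adding the term $Z$ cancels the sets with a negative element, and what remains is $-Z(A)$.
\end{proof}

\subsection{Long products}

Multiplying out a product of $m$ gadgets gives exponentially many networks. The next proposition avoids this, and it is the key step of the reduction.

\begin{prop}\label{prop:product}
Let $F_1,\ldots,F_m$ be patterns. Suppose we are given gadgets realizing all the $F_i$, $LF_i$, and $UF_i$, each with a number of terms bounded by a fixed constant. Then we can efficiently construct a gadget realizing $(LUF_1)\cdots(LUF_m)$.
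\end{prop}

We first treat powers of a single combination, which may have many terms.

\begin{lem}\label{lem:power}
Given $r$ in unary and a gadget that is a combination of switches, with trace $W$, we can efficiently construct a gadget with trace $W^r$.
\end{lem}

\begin{proof}
Write $W=\sum_ja_j[Q_j\parallel\rho]$. If we add $\xi$ to every weight of $Q_j$, the trace $[Q_j\parallel\rho]$ becomes a polynomial in $\xi$ of degree at most $|E(Q_j)|$. Interpolating from large values of $\xi$, we may assume that all weights in each $Q_j$ are positive. Then $c_j=K(Q_j^\circ)$ is positive, and the oracle supplies it. After scaling $W$ we may also assume that the $a_j$ are integers.

Consider the polynomial
\[
\Pi(z)=\prod_j\Bigl(1+za_j\bigl([Q_j\parallel\rho]-c_j\bigr)\Bigr)=1+z(W-a)+O(z^2),
\]
where $a=\sum_ja_jc_j$. For an integer $z$, Lemma \ref{lem:basic}(1) and (3) show that $\Pi(z)\prod_jc_j$ is the trace of a \emph{single} network, the series composition of the networks $Q_j\parallel\rho_{za_jc_j}$. By the binomial theorem, $(\Pi(z)-1+za)^r$ is then the trace of a gadget with $r+1$ terms, where we use $[\rho]=1$ for the constant term. The coefficient of $z^r$ in this polynomial is $W^r$, and we extract it by interpolation.
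\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let $F$ be one of the $F_i$ and let $Z=LUF$. By Lemma \ref{lem:markers}, $Z$ is realized by a gadget with a bounded number of terms. For $1\leq k\leq m$ put
\[
H=kZ^{k-1}F+k(k-1)Z^{k-2}(LF)(UF),
\]
omitting the second term if $k=1$. Identity \eqref{eq:leibniz} for $L$, and then for $U$, gives
\[
LH=kZ^{k-1}(LF),\qquad LUH=Z^k .
\]
Traces commute and $Z$ has boundedly many terms, so the multinomial theorem gives gadgets of polynomial size for $H$ and $LH$. By Lemma \ref{lem:markers}, $Z^k$ is realized by a combination of switches of polynomial size.

Now let $Z_i=LUF_i$ and
\[
W_u=\sum_{i=1}^m\sum_{k=1}^m\frac{(-1)^{k-1}}{k}\,u^kZ_i^k .
\]
This agrees with $\log\prod_i(1+uZ_i)$ modulo $u^{m+1}$. Hence $Z_1\cdots Z_m$ is the coefficient of $u^m$ in $\sum_{r=0}^mW_u^r/r!$, a polynomial of degree at most $m^2$. For each $u=0,\ldots,m^2$ we have realized $W_u$ by a combination of switches, so Lemma \ref{lem:power} realizes its powers. Interpolation in $u$ completes the construction.
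\end{proof}

\subsection{Proof of Lemma \ref{lem:progression}}\label{sec:deferred}

Lemma \ref{lem:basic} already gives a multiple of $P_k$ as a profile. To turn a profile into a trace, we must cancel the configurations with a breakpoint outside $(0,1)$. We do this for a restricted class of networks.

Call a network \emph{rising} if, for every $y$, the following are upward closed subsets of $I(y)$: the set of values of degenerate currents and, for each arc of weight other than $1$, the set of values of currents for which it is tight. In a rising network,
\begin{equation}\label{eq:rising}
\omega([0,b])=\omega((-\infty,b])\qquad\mbox{whenever $0\in I$ and $b\geq0$.}
\end{equation}
We have three ways to obtain rising networks.
\begin{itemize}
\item Every network $N\parallel\rho$ is rising, since the value can be increased along $\rho$ alone.
\item If $N$ is rising then so is $N\lambda_w$, since $\lambda_w$ can be tight only at $\max I$. In particular $\rho\lambda$ is rising.
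\item A parallel composition of rising networks is rising. Indeed, if $S$ is upward closed in $I_1$, then $S+I_2$ is upward closed in $I_1+I_2$.
\end{itemize}
For bounded $Q$, write $Q^\uparrow=(Q\parallel\rho)-Q$.

\begin{lem}\label{lem:open}
For every bounded network $Q$ we have $\prof{Q^\uparrow\lambda^*}=-U\prof{Q}$. If $Q$ is also rising, then $(Q^\uparrow\lambda\parallel\lambda)-Q^\uparrow$ has trace $\prof{Q}$ on the subsets of $(0,1)$.
\end{lem}

\begin{proof}
Fix lower bounds on $Q$, with nonempty interval $[q_0,q_1]$ and breakpoints $B$. In each composition, let $b$ be the position of the arc $\lambda^*$ or $\lambda$ that is attached in series.

In $Q^\uparrow\lambda^*$ the star forces the interval to be $[q_0,b]$. For $b\leq q_1$ the two terms of $Q^\uparrow$ agree on this interval and cancel. For $b>q_1$ only the first term survives. It has breakpoints $B\cup\{b\}$ and weight $\omega_Q(\R)$, and the prescribed coordinate $b$ contributes $-1$. This proves the first claim.

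Now let $Q$ be rising and evaluate traces at $A$. Every term below requires $B\cap[0,1]=A$, so $0,1\notin B$. In $[Q^\uparrow]$, the first term requires $q_0<0$ and has weight $\omega_Q((-\infty,1])$. The second requires $q_0<0$ and $q_1>1$ and has weight $\omega_Q([0,1])$. By \eqref{eq:rising} they cancel when $q_1>1$. So $[Q^\uparrow](A)$ is the integral of $\prof{Q}$ over the sets $B$ with
\[
\min B<0,\qquad\max B<1,\qquad B\cap[0,1]=A .
\]

In $[Q^\uparrow\lambda\parallel\lambda]$, both terms require $b>\max(1,q_0)$ and $b\notin B$. The first has weight $\omega_Q((-\infty,b])$. The second also requires $q_1>1$ and has weight $\omega_Q([0,b])$. They cancel when $q_1>1$, trivially if $q_0>0$ and by \eqref{eq:rising} otherwise. When $q_1<1$, the coordinate $b$ runs over $(1,\infty)$ and contributes $+1$. We get the same integral as before, without the condition $\min B<0$. The difference of the two integrals is $\prof{Q}(A)$.
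\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:progression}]
Let
\[
C=(\rho^*\Delta^{k-3}\parallel\rho)\,\lambda^*,\qquad Q=C\parallel\rho\lambda .
\]
The interval of $\rho_w\Delta^{k-3}$ is empty or unbounded above. Attaching $\rho$ in parallel therefore changes neither $I$, nor $B$, nor $\omega$ on the intervals $[\min I,b]$. Hence $\prof{C}=\prof{\rho^*\Delta^{k-3}\lambda^*}$, which is $(k-3)!$ times the indicator of the $(k-1)$-element sets. Lemma \ref{lem:basic}(4) and Lemma \ref{lem:open} give
\[
\prof{Q}=-(k-3)!\,P_k,\qquad\prof{Q^\uparrow\lambda^*}=(k-3)!\,UP_k .
\]
These are combinations of $4$ and $16$ bounded rising networks. So Lemma \ref{lem:open} realizes $P_k$ with $16$ terms and $UP_k$ with $64$ terms. The width condition holds because, apart from the one defining $Q$, every parallel composition attaches a single arc.

Finally, exchanging the terminals negates all values, so it turns a gadget for $F$ into a gadget for $A\mapsto F(-A)$. Since $P_k(-A)=P_k(A)$, it turns a gadget for $UP_k$ into one for $LP_k$.
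\end{proof}

\section{Permanents from Kostant chambers}\label{sec:permanent}

Dagum and Luby \cite{DL} proved that counting the perfect matchings of a $3$-regular bipartite graph is \#P-complete. So it is \#P-hard to compute the permanent of an $m\times m$ zero-one matrix $M$ with at most three ones in each row. By adding an identity block we may assume that $d=m+1$ is prime.

\subsection{Tilings by progressions}

Put
\[
h=30m,\qquad a_j=5(m+j),\qquad b_j=h-4-a_j\qquad(1\leq j\leq m).
\]
Call a function $\sigma:[m]\to[m]$ \emph{admissible} if $\sum_i\sigma(i)=\binom{m+1}2$.

\begin{defn}[Tilings]
A \textbf{marked progression} of length $k$ is a set that becomes an arithmetic progression of $k$ terms when its minimum and maximum are removed. For admissible $\sigma$, a \textbf{tiling of type} $\sigma$ is an ordered partition $(A_0,A_1,\ldots,A_{2m})$ of $\{0,1,\ldots,hd\}$ in which
\begin{itemize}
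\item $A_0$ is an arithmetic progression of $h+1$ terms, and
\item for $i\in[m]$, $A_i$ and $A_{m+i}$ are marked progressions of lengths $a_{\sigma(i)}$ and $b_i$.
\end{itemize}
Let $\theta(\sigma)$ be the number of tilings of type $\sigma$ with $0,hd\in A_0$.
\end{defn}

\begin{lem}\label{lem:tiling}
If $\sigma$ is a permutation, then $\theta(\sigma)=\theta(\mathrm{id})>0$. For all other admissible $\sigma$ we have $\theta(\sigma)=0$.
\end{lem}

\begin{proof}
Consider a tiling counted by $\theta(\sigma)$. Its first part $A_0$ consists of the multiples of $d$. Ignore the markers of the other parts. Each remaining progression has at least $d$ terms and avoids $A_0$. Since $d$ is prime, its difference is divisible by $d$. So it lies in one of the $m$ nonzero residue classes, each of which has $h$ elements.

Since $b_j>h/2$, each class contains exactly one of the progressions of lengths $b_1,\ldots,b_m$. The class containing the one of length $b_j$ has $a_j+4<2a_1$ further elements. So each class also contains exactly one of the $m$ shorter progressions. If the one that accompanies $b_j$ has length $a_{\sigma(i)}$, then $a_{\sigma(i)}\leq a_j+4$, so $\sigma(i)\leq j$. Admissibility forces equality in all $m$ of these inequalities, and $\sigma$ is a permutation.

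For a permutation, relabeling the parts shows that $\theta(\sigma)=\theta(\mathrm{id})$. One tiling of type $\mathrm{id}$ is obtained by splitting the $j$th residue class into its first $a_j+2$ and its last $b_j+2$ elements.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:tiling},
\[
\Theta(M):=\sum_{\sigma\text{ admissible}}\theta(\sigma)\prod_{i=1}^mM_{i\sigma(i)}=\theta(\mathrm{id})\per M .
\]
So $\per M=\Theta(M)/\Theta(\mathrm{Id})$, where $\mathrm{Id}$ is the identity matrix. By Proposition \ref{prop:weights}, hardness will follow once we compute $\Theta(M)$ efficiently.

For an integer $z$ and $i\in[m]$, define the patterns
\[
F_i=\sum_jM_{ij}z^jP_{a_j},\qquad F_{m+i}=P_{b_i}.
\]
Each is a combination of at most three patterns $P_k$, so by Lemma \ref{lem:progression} they satisfy the hypothesis of Proposition \ref{prop:product}. With $Z_i=LUF_i$ and indices running over $[2m]$, put
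\begin{gather*}
X=\prod_lZ_l,\qquad X_L=\sum_i(UF_i)\prod_{l\neq i}Z_l,\qquad X_U=\sum_i(LF_i)\prod_{l\neq i}Z_l,\\
X_{LU}=\sum_iF_i\prod_{l\neq i}Z_l+\sum_{i\neq j}(UF_i)(LF_j)\prod_{l\neq i,j}Z_l .
\end{gather*}
These drop from $X$ one lower marker, one upper marker, or one of each, in all possible ways. Proposition \ref{prop:product} and Lemma \ref{lem:basic}(1) efficiently give gadgets for all four patterns.

Multiply each of the four by $P_{h+1}$ and extract the coefficient of $z^{\binom{m+1}{2}}$ by interpolation. We obtain gadgets for four patterns $Y$, $Y_L$, $Y_U$, and $Y_{LU}$. The first is
\[
Y=\sum_{\sigma\text{ admissible}}P_{h+1}\prod_{i=1}^mM_{i\sigma(i)}\,(LUP_{a_{\sigma(i)}})(LUP_{b_i}).
\]
For admissible $\sigma$ the orders of the factors add up to
\[
n:=h+1+\sum_j(a_j+b_j+4)=hd+1 .
\]
So $Y$ has order at least $n$, and on a set of size $n$ every factor must receive a set of the least possible size. Hence $Y(\{0,\ldots,hd\})$ counts all tilings, a tiling of type $\sigma$ having weight $\prod_iM_{i\sigma(i)}$.

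In the same way $Y_L$ and $Y_U$ have order at least $n-1$, and $Y_{LU}$ has order at least $n-2$. In a tiling with $0\notin A_0$, the point $0$ is the lower marker of some part. Deleting it shows that these tilings are counted by $Y_L(\{1,\ldots,hd\})$. The same reasoning applies at $hd$, and at both ends at once. By inclusion-exclusion,
\begin{align*}
\Theta(M)={}&Y(\{0,\ldots,hd\})-Y_L(\{1,\ldots,hd\})\\
&-Y_U(\{0,\ldots,hd-1\})+Y_{LU}(\{1,\ldots,hd-1\}).
\end{align*}
Patterns are affinely invariant, so Proposition \ref{prop:evaluate} computes each of the four terms efficiently. This proves the first assertion.

For the second, every chamber contains a region of the resonance arrangement in $V_\emptyset$. By Cramer's rule there is a box, described by polynomially many bits, that contains an integer point of every such region. Call an integer point $\xx$ of the box \emph{good} if it lies in such a region and $\TT(\xx)\neq\emptyset$. By Lemma \ref{lem:trees}, $K(G)$ counts the good points $\xx$ such that $\TT(\xx')\neq\TT(\xx)$ for every lexicographically smaller good point $\xx'$. This property of $(G,\xx)$ lies in the polynomial hierarchy. By a theorem of Toda and Watanabe \cite{TW}, the strings of polynomial length that satisfy such a property can be counted in polynomial time with a \#P oracle. \qed

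\section{Estimating the number of Kostant chambers}\label{sec:approx}

In this section we prove Theorem \ref{thm:approx}. All weights are now $1$, including those in $\Delta$. We use H\aa stad's theorem \cite{Hastad} that it is NP-hard to approximate the size of a maximum cut within any fixed ratio below $17/16$.

\subsection{Graphs with large bonds}

The following construction is due to Duarte, Lokshtanov, Pedrosa, Schouery, and Souza \cite{Duarte}. Let $\Gamma$ be an undirected graph whose maximum cut has size $k\geq1$. Let $H_0$ be a single \emph{heavy} edge joining two terminals. To form $H_i$, replace each edge of $\Gamma$ by a copy of $H_{i-1}$, and join two new terminals $s,t$ to every vertex of $\Gamma$ by \emph{light} edges.

\begin{lem}\label{lem:bond}
Some bond of $H_i$ separates $s$ from $t$ and has $k^i$ heavy edges. In a connected graph that contains $H_i$, attached only at its terminals, every bond has at most $k^i$ heavy edges of $H_i$.
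\end{lem}

\begin{proof}
We use induction on $i$. For the first claim, take a maximum cut of $\Gamma$ and put $s,t$ on opposite sides. Split the copies of $H_{i-1}$ on the cut edges by induction, and leave the others whole. The light edges keep both sides connected.

For the second claim, suppose first that one side of the bond consists of nonterminal vertices of a single copy of $H_{i-1}$. Then the whole bond lies in that copy, and induction applies. Otherwise a copy whose terminals are on the same side lies entirely on that side. So the bond meets at most $k$ copies, each in at most $k^{i-1}$ heavy edges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}

Let $r$ be the number of edges of $H_i$. Form a bounded network $N$ by replacing each light edge by one copy of $\rho\lambda$ and each heavy edge by $r$ parallel copies. Let $\ell$ be the total number of copies, so that $r\leq\ell\leq r^2$, and let $G=(N\Delta^\ell)^\circ$. This graph has $5\ell$ arcs and at most $4\ell$ vertices. We claim that for an absolute constant $C$,
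\begin{equation}\label{eq:sandwich}
\ell rk^i\leq\log_2K(G)\leq C\ell rk^i .
\end{equation}

A bond of $G$ that does not split the vertices of $H_i$ has at most four arcs. Any other bond induces a bond of the graph $H_i+st$. It contains one arc from each copy of $\rho\lambda$ that crosses the induced bond, and at most two further arcs, from the chain $\Delta^\ell$. By Lemma \ref{lem:bond}, at most $rk^i+r$ copies cross. There are at most $2^{r+1}$ choices for the induced bond, so $G$ has $2^{O(rk^i)}$ bonds. Now \eqref{eq:bonds} gives the upper bound.

For the lower bound, take the bond from the first claim of Lemma \ref{lem:bond}. It is crossed by $b\geq rk^i$ copies of $\rho\lambda$. Give these the intervals $[0,1],[0,2],\ldots,[0,2^{b-1}]$, measured from the side of $s$, and give all other copies the interval $[-2^b,2^b]$. We may put each crossing copy at either end of its interval and complete this to a current along spanning trees of the two sides, leaving all other arcs slack. This gives $2^b$ distinct breakpoints, and they survive a small perturbation of the lower bounds. Choose the perturbation to make the lower bounds linearly independent over $\Q$. Then $N$ has no degenerate current, since a component without terminals would give a vanishing signed sum over a cut.

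Fix these lower bounds on $N$. Place the first breakpoint of every copy of $\Delta$ far below $I_N$. Place the second breakpoints at distinct points, each in a component of $\R\setminus B_N$ of our choice. By Observation \ref{obs:rules} this gives a generic point, and there are at least $2^{b\ell}$ ways to choose the components. On the segment joining the points for two different choices, a breakpoint of some copy of $\Delta$ meets $B_N$, so the segment contains a point that is not generic. Chambers are convex, so the points lie in different chambers. This proves \eqref{eq:sandwich}.

An estimate of $\log_2K(G)$ within a factor of $c$ now determines $k$ within the ratio $(c^2C)^{1/i}$. For a large constant $i$ this ratio is below $17/16$, and $G$ has size polynomial in that of $\Gamma$. \qed

\section{Threshold functions and resonance chambers}\label{sec:threshold}

We finish with Theorem \ref{thm:eth}. The number $T(X)$ counts the chambers of the hyperplanes $a_0+\mathbf{a}\cdot\xx=0$, $\xx\in X$, in the space of coefficients $(a_0,\mathbf{a})$. If $X$ is the set of indicator vectors of the members of $\cS$, then deletion and restriction \cite{Zaslavsky} at the hyperplane $a_0=0$ give
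\begin{equation}\label{eq:delres}
R(\cS)=T(X\cup\{\mathbf 0\})-T(X).
\end{equation}

We identify a subset with the linear form that sums its coordinates. Inclusion-exclusion lets us impose vanishing conditions on such forms.

\begin{lem}\label{lem:pin}
Let $\cS_0,\cS_1,\ldots,\cS_g$ be families of nonempty subsets of $[n]$. Let $\Omega\subseteq\R^n$ be the set where no form in $\cS_0$ vanishes and, for each $j\in[g]$, some form in $\cS_j$ vanishes. Then
\[
\chi(\Omega)=(-1)^n\sum_{J\subseteq[g]}(-1)^{|J|}R\Bigl(\cS_0\cup\bigcup_{j\in J}\cS_j\Bigr).
\]
\end{lem}

\begin{proof}
Let $\phi_j$ be the indicator of the set where no form in $\cS_j$ vanishes. The indicator of $\Omega$ is $\phi_0\prod_{j\geq1}(1-\phi_j)$. Expand and integrate, using that every chamber is an open $n$-cell.
\end{proof}

As in K\"uhne's universality theorem \cite{Kuhne}, we encode integer coefficients by auxiliary coordinates and zero-one forms. To obtain the exponent $n^2$, we let $O(k)$ coordinates carry $k^2$ bits.

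\begin{proof}[Proof of Theorem \ref{thm:eth}]
Each of the arrangements has at most $2^n$ hyperplanes in dimension at most $n+1$, and so has $2^{O(n^2)}$ chambers. We can list these in time $2^{O(n^2)}$ by adding the hyperplanes one at a time and testing sign vectors by linear programming.

By \eqref{eq:delres} it suffices to prove the lower bound for $R$. Take a 3-CNF formula, padded to have $k^2$ variables. Divide the variables into $k$ blocks of size $k$, and read an assignment to a block as an integer in $[0,2^k)$. We use $n=12k$ coordinates,
\[
a_j,\ b_j,\ c_j\quad(0\leq j<3k),\qquad x_{r,i}\quad(0\leq r\leq2,\ i\in[k]).
\]
For $0\leq\alpha<8^k$, let $a(\alpha)$ be the sum of the $a_j$ for which $2^j$ occurs in the binary expansion of $\alpha$.

Let $\cS_1,\ldots,\cS_{n-1}$ be the following families. Each of the forms
\[
a_j+b_j,\quad a_j+c_j\quad(0\leq j<3k),\qquad a_{j+1}+b_j+c_j\quad(0\leq j<3k-1)
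\]
is a family by itself, and for each pair $(r,i)$ we take the family
\[
\{x_{r,i}+a(2^{rk}\alpha):0\leq\alpha<2^k\}.
\]
Let $\cS_0$ consist of $a_0$ and all forms
\begin{equation}\label{eq:forbid}
x_{0,i}+x_{1,i'}+x_{2,i''}+a(\alpha+2^k\alpha'+4^k\alpha'')
\end{equation}
such that assigning $\alpha,\alpha',\alpha''\in[0,2^k)$ to the blocks $i,i',i''$ either gives one block two different values or falsifies a clause. All coefficients in these forms are $0$ or $1$.

The conditions from $\cS_1,\ldots,\cS_{n-1}$ say precisely that
\[
a_j=-b_j=-c_j=2^ja_0,\qquad x_{r,i}=-2^{rk}\alpha_{r,i}\,a_0
\]
for some integers $\alpha_{r,i}\in[0,2^k)$. If $a_0\neq0$, the form \eqref{eq:forbid} then vanishes exactly when $(\alpha_{0,i},\alpha_{1,i'},\alpha_{2,i''})=(\alpha,\alpha',\alpha'')$. Every clause involves at most three blocks. So the point lies in $\Omega$ if and only if $a_0\neq0$, the number $\alpha_{r,i}$ does not depend on $r$, and these numbers form a satisfying assignment.

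Thus $\Omega$ is a disjoint union of lines with the origin removed, one for each satisfying assignment, and each has $\chi=-2$. By Lemma \ref{lem:pin}, the number of satisfying assignments is determined by $2^{n-1}$ values of $R$, on families that can be listed in time $2^{O(n)}$. An algorithm for $R$ running in time $2^{o(n^2)}$ would therefore decide satisfiability in time $2^{o(k^2)}$, contrary to the exponential time hypothesis.
\end{proof}

For a simple graph on $[n]$, one can also compute $K(G)$ in time $2^{O(n^2)}$, by listing $\TT(\xx)$ for one point $\xx$ in each resonance chamber. The graphs in our proof of Theorem \ref{thm:main} are sparse, and that proof says nothing about the optimality of this exponent.

\begin{q}
Under the exponential time hypothesis, does computing $K(G)$ for graphs on $n$ vertices require time $2^{n^{2-o(1)}}$?
\end{q}

\end{document}
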